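\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcb}{\mathcal B}
\newcommand{\cone}{\mathcal C}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A zero-free disc approach for quenched limit theorems]{A zero-free disc approach for quenched limit theorems for random hyperbolic dynamical systems}
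\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the quenched large deviations principle (LDP), central limit theorem (CLT) and local central limit theorem (LCLT) of Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti for ergodic sequences of maps near an Anosov or piecewise hyperbolic map. An elementary invariant cone shows that the moment generating functions have no zeros in a fixed disc, and the theorems of Kingman and Vitali then replace the spectral analysis of the twisted cocycle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{DFGTV2}, Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti proved a quenched LDP, CLT and LCLT for cocycles $T^{(n)}_\om:=T_{\sig^{n-1}\om}\circ\cdots\circ T_\om$ whose maps are drawn, by an arbitrary invertible ergodic driving $\sig$, from a small neighbourhood of a hyperbolic map. The aim of this paper is to prove their theorems by a shorter and more elementary argument.

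Let us first recall how the Nagaev--Guivarc'h method \cite{N57,GH88} proceeds. For a single map, the moment generating function of a Birkhoff sum is expressed through the powers of a twisted transfer operator $\mcl^\theta$. Perturbation theory provides a leading eigenvalue, eigenvector and eigenfunctional, all analytic in $\theta$, and the limit theorems are read off from them. For random maps the powers become a cocycle $\mcl^{\theta,(n)}_\om$. Following \cite{DFGTV}, the paper \cite{DFGTV2} builds the three leading objects for this cocycle. This requires strong measurability and quasi-compactness, a multiplicative ergodic theorem on Banach spaces, the implicit function theorem for the cocycle and for its adjoint, and the identification of the resulting solutions with the top Oseledets spaces.

None of these objects is needed for the limit theorems. The twisted operators act on a space of distributions $h$, and for small complex $\theta$ a block of them preserves the cone
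\[
\cone=\{h:\ \|h\|<R\,|h(1)|\},
\]
on which the total mass $h(1)$ does not vanish. We use this fact twice. First, it shows that the moment generating function $Z_n^\om(\theta)$ has no zeros in a fixed disc, and that $\frac1n\log Z^\om_n$ is bounded there. Second, a linear functional with no zeros on a ball is controlled by its value at the centre, and this makes $Z_n^\om$ submultiplicative up to a constant. Kingman's theorem now gives the convergence of $\frac1n\log Z^\om_n$ for real $\theta$, and Vitali's theorem extends it to the disc, with all derivatives. The three theorems follow by classical probability.

We now describe the setting, which is that of \cite{DFGTV2}. Let $T$ be a topologically transitive $C^{r+1}$ Anosov diffeomorphism, $r>2$, of a compact connected Riemannian manifold $X$. Let $\sig$ be an invertible ergodic measure-preserving transformation of a probability space $(\Om,\mathcal F,\bbp)$. The maps $T_\om$ satisfy $d_{C^{r+1}}(T_\om,T)<\Delta$ for $\bbp$-a.e.\ $\om$, where $\Delta>0$ is small and depends only on $T$, and $(\om,x)\mapsto T_\om x$ is measurable. Proposition~\ref{prop:measures} constructs probability measures $\mu_\om$ with $(T_\om)_*\mu_\om=\mu_{\sig\om}$, so that $d\mu=d\mu_\om\,d\bbp(\om)$ is invariant under $\tau(\om,x)=(\sig\om,T_\om x)$. The observable $g\colon\Om\times X\to\R$ is measurable, and $g_\om:=g(\om,\cdot)$ satisfies
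\begin{equation}\label{obs}
\esssup_{\om\in\Om}|g_\om|_{C^r}<\infty,\qquad \int g_\om\,d\mu_\om=0\quad\text{for $\bbp$-a.e.\ }\om .
\end{equation}
The Birkhoff sums and the asymptotic variance are
\begin{equation}\label{variance}
S_ng:=\sum_{i=0}^{n-1}g\circ\tau^i,\qquad
\Sig^2:=\int g^2\,d\mu+2\sum_{n=1}^\infty\int g\cdot g\circ\tau^n\,d\mu .
\end{equation}
The following are Theorems A, B and C of \cite{DFGTV2}.

\begin{mainthm}[Quenched large deviations theorem]\label{thm:ldt}
Let $\Sig^2>0$. There are $\ep_0>0$ and a continuous, strictly convex function $c\colon(-\ep_0,\ep_0)\to[0,\infty)$, independent of $\om$ and with $0$ as its only zero, such that for $\bbp$-a.e.\ $\om$ and all $\ep\in(0,\ep_0)$,
\[
\lim_{n\to\infty}\frac1n\log\mu_\om\big(S_ng(\om,\cdot)>n\ep\big)=-c(\ep).
\]
\end{mainthm}

Positivity of $\Sig^2$ is a standing assumption in \cite[\S6.3]{DFGTV2}. The example $g=0$ shows that it cannot be omitted.

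\begin{mainthm}[Quenched central limit theorem]\label{thm:clt}
Let $\Sig^2>0$. For $\bbp$-a.e.\ $\om$ and all bounded continuous $\phi\colon\R\to\R$,
\[
\lim_{n\to\infty}\int\phi\Big(\frac{S_ng(\om,x)}{\sqrt n}\Big)\,d\mu_\om(x)=\int\phi\,d\mathcal N(0,\Sig^2).
\]
\end{mainthm}

The local theorem uses the aperiodicity hypothesis (L) of \cite{DFGTV2}, which asks that $\mcl^{it,(n)}_\om$ decay exponentially for real $t\ne0$. It is stated in Section~\ref{sec:lclt}.

\begin{mainthm}[Quenched local central limit theorem]\label{thm:lclt}
If (L) holds, then $\Sig^2>0$, and for $\bbp$-a.e.\ $\om$ and all bounded intervals $J\subset\R$,
\[
\lim_{n\to\infty}\sup_{s\in\R}\Big|\Sig\sqrt n\,\mu_\om\big(s+S_ng(\om,\cdot)\in J\big)-\frac{|J|}{\sqrt{2\pi}}\,e^{-\frac{s^2}{2n\Sig^2}}\Big|=0 .
\]
\end{mainthm}

In Section~\ref{sec:pwh} the same proof gives the piecewise hyperbolic versions, Theorems D, E and F of \cite{DFGTV2}. Since no multiplicative ergodic theorem is used, the restriction made there to countably many maps disappears. Our only dynamical inputs are estimates for \emph{untwisted} operators from \cite{GL,DL}, which are also the starting point of \cite{DFGTV2}. They are listed in Section~\ref{sec:prelim}. No result of \cite{DFGTV,DFGTV2} is used.

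Earlier quenched limit theorems include those of Bakhtin \cite{Bakhtin} and Kifer \cite{Kifer}. The later operator methods known to us also construct leading eigendata for the twisted cocycle. Dragi\v cevi\'c and Hafouta \cite{DrH} extend the method of \cite{DFGTV2}, and Chung, Nakano and Wittsten \cite{CNW} apply the implicit function theorem to the cocycle and to its adjoint. Dolgopyat and Hafouta \cite[Theorem D.2]{DoH} prove a perturbation theorem for sequences of operators. Hafouta and Kifer \cite{HK}, and Demers and Liverani \cite{DL25} in their sharper estimates, use the contraction of complex projective metrics due to Rugh \cite{Rugh} and Dubois \cite{Dubois}. Auer \cite{Auer} obtains the CLT from mixing of all orders, without eigendata, but does not treat the LDP or the LCLT.

The ingredients of our argument have their own history. Cones like $\cone$, and functionals that do not vanish on them, appear in \cite{Rugh,Dubois}. We need only invariance of the cone, and no metric on it. Deducing analyticity of a limit from the absence of zeros goes back to Yang and Lee \cite{YL}, and deducing a CLT from it is the idea of Bryc \cite{Bryc}. Lemma~\ref{lem:block} is a variant of arguments of Keller and Liverani \cite{KL} and of Conze and Raugi \cite{CR}. The final steps are the usual change of measure \cite{DZ} and Fourier inversion \cite{Breiman}. The contribution here is the observation that Proposition~\ref{prop:main}, which has a proof of a few lines, can replace the whole spectral theory of the twisted cocycle.

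\section{Preliminaries}
\label{sec:prelim}

Let $m$ be the normalised volume on $X$. The transfer operator of a map $T'$ is $\mcl_{T'}h=(h/|\det DT'|)\circ (T')^{-1}$. We let it act on the complex Gou\"ezel--Liverani space $\mcb:=\mcb^{1,1}$, and write $\|\cdot\|$ for the norm $\|\cdot\|_{1,1}$, $|\cdot|_w$ for the weak norm $\|\cdot\|_{0,2}$, and $d$ for the $C^{r+1}$ distance. The space $\mcb$ is the completion of $C^r(X,\C)$ in a norm which integrates $h$ and its first derivatives along admissible stable leaves. A function $h$ is identified with the measure $h\,dm$, so $m\in\mcb$.

We use only the following facts. After $\|\cdot\|$ is multiplied by a constant, there are $C_0\ge1$, $a\in[\frac12,1)$, $\beta>0$ and $p\in\N$ such that, for all $h\in\mcb$ and all maps $T',T_1,\dots,T_p$ in a fixed neighbourhood of $T$:
\begin{enumerate}[(H1)]
\item $h$ acts linearly on $\varphi\in C^1(X,\C)$, with $|h(\varphi)|\le C_0\|h\|\,|\varphi|_{C^1}$. Moreover $|h(1)|\le\|h\|$ and $|h|_w\le\|h\|$.
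\item Multiplication by $f\in C^r(X,\C)$ extends to $\mcb$, with $(fh)(\varphi)=h(f\varphi)$ and $\|fh\|\le C_0|f|_{C^r}\|h\|$.
\item $(\mcl_{T'}h)(1)=h(1)$. If $h$ is a complex measure, then $\mcl_{T'}h$ is its push-forward by $T'$.
\item $\mcl_{T'}$ is bounded by $C_0$ in each of the two norms, and
\[
\|\mcl_{T_p}\cdots\mcl_{T_1}h\|\le\tfrac12\|h\|+C_0|h|_w .
\]
\item $|(\mcl_{T'}-\mcl_T)h|_w\le C_0\,d(T',T)^\beta\|h\|$.
\item $\|\mcl_T^nh\|\le C_0\big(a^n\|h\|+|h(1)|\big)$ for all $n\ge0$.
\end{enumerate}
All of these come from \cite{GL}. For (H1) see Section~4 there, and for (H2) see Lemma~3.2. Property (H3) follows from $(\mcl_{T'}h)(\varphi)=h(\varphi\circ T')$. Property (H4) follows from the Lasota--Yorke inequality of Lemma~2.2, which holds for compositions of maps near $T$ (see the start of Section~7 there). Property (H5) is Lemma~7.1, with $\beta=1$. Finally, by Theorem~2.3 the single operator $\mcl_T$ is quasi-compact and its only spectrum of modulus at least one is the simple eigenvalue $1$. The corresponding eigenfunctional is $h\mapsto h(1)$, which gives (H6).

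Below, $C$ denotes constants that do not depend on $\om$, $n$, $\theta$ or $h$. After removing a $\sig$-invariant null set, we assume that the bound on $d(T_\om,T)$ and the conditions \eqref{obs} hold for every $\om$.

\section{Building the cocycle $\mcl$}
\label{sec:cocycle}

The first step is to replace the weak norm in (H4) by the total mass.

\begin{lemma}\label{lem:block}
There are $\Delta>0$, $N\in\N$ and $K\ge1$ such that, whenever $d(T_i,T)<\Delta$ for $1\le i\le N$,
\begin{equation}\label{block}
\|\mcl_{T_N}\cdots\mcl_{T_1}h\|\le\tfrac12\|h\|+K|h(1)|\qquad\text{for all }h\in\mcb .
\end{equation}
\end{lemma}

\begin{proof}
Let $N=kp$ and $h_j=\mcl_{T_{jp}}\cdots\mcl_{T_1}h$ for $0\le j\le k$. Replacing the operators by $\mcl_T$ one at a time, we get $|h_j-\mcl_T^{jp}h|_w\le NC_0^N\Delta^\beta\|h\|$ from (H4) and (H5). Hence, by (H6),
\[
|h_j|_w\le\big(C_0a^j+NC_0^N\Delta^\beta\big)\|h\|+C_0|h(1)| .
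\]
Iterating (H4) and using $a\ge\frac12$,
\begin{align*}
\|h_k\|&\le2^{-k}\|h\|+C_0\sum_{j=0}^{k-1}2^{-(k-1-j)}|h_j|_w\\
&\le\big(2^{-k}+C_0^2ka^{k-1}+2NC_0^{N+1}\Delta^\beta\big)\|h\|+2C_0^2|h(1)| .
\end{align*}
Choose $k$ large and then $\Delta$ small.
\end{proof}

This fixes $\Delta$. Put $\mcl_\om:=\mcl_{T_\om}$ and $\mcl^{(n)}_\om:=\mcl_{\sig^{n-1}\om}\cdots\mcl_\om$. Since mass is preserved, iterating \eqref{block} gives
\begin{equation}\label{decay}
\|\mcl^{(n)}_\om h\|\le D\big(\gamma^n\|h\|+|h(1)|\big),\qquad\text{where }\gamma:=2^{-1/N},\ D:=2KC_0^N .
\end{equation}

\begin{proposition}\label{prop:measures}
There are probability measures $\mu_\om\in\mcb$, depending measurably on $\om$, such that $\mcl_\om\mu_\om=\mu_{\sig\om}$ and $\|\mu_\om\|\le D$. Every essentially bounded equivariant family in $\mcb$ of mass one agrees with $(\mu_\om)$ almost everywhere.
\end{proposition}

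\begin{proof}
Let $m_{n,\om}:=\mcl^{(n)}_{\sig^{-n}\om}m$. Then $m_{n+1,\om}-m_{n,\om}$ is the image under $\mcl^{(n)}_{\sig^{-n}\om}$ of $\mcl_{\sig^{-n-1}\om}m-m$, which has mass zero. By \eqref{decay} its norm is at most $C\gamma^n$. So $m_{n,\om}$ converges in $\mcb$ to some $\mu_\om$, and \eqref{decay} gives $\|\mu_\om\|\le D$. Equivariance follows from $\mcl_\om m_{n,\om}=m_{n+1,\sig\om}$. For $\varphi\in C^1$,
\[
\mu_\om(\varphi)=\lim_{n\to\infty}\int\varphi\circ T^{(n)}_{\sig^{-n}\om}\,dm .
\]
Thus $\mu_\om$ is a positive functional of mass one, that is, a probability measure, and $\om\mapsto\mu_\om(\varphi)$ is measurable. By a monotone class argument, $\om\mapsto\int F(\om,\cdot)\,d\mu_\om$ is measurable for every bounded measurable $F$. If $(h_\om)$ is another family as in the statement, then $h_\om-\mu_\om=\mcl^{(n)}_{\sig^{-n}\om}(h_{\sig^{-n}\om}-\mu_{\sig^{-n}\om})\to0$ almost everywhere, by \eqref{decay}.
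\end{proof}

By uniqueness, these are the measures considered in \cite{DFGTV2}. Since $g_\om\mu_\om$ has mass zero, (H1)--(H3) and \eqref{decay} show that
\[
c_n:=\int g\cdot g\circ\tau^n\,d\mu=\int\big(\mcl^{(n)}_\om(g_\om\mu_\om)\big)(g_{\sig^n\om})\,d\bbp(\om)=O(\gamma^n).
\]
So the series in \eqref{variance} converges, and by invariance of $\mu$,
\begin{equation}\label{second}
\int(S_ng)^2\,d\mu=nc_0+2\sum_{k=1}^{n-1}(n-k)c_k=n\Sig^2+O(1).
\end{equation}

\section{An invariant cone for the twisted cocycle $\mcl^\theta$}
\label{sec:cone}

For $\theta\in\C$ let $\mcl^\theta_\om h:=\mcl_\om(e^{\theta g_\om}h)$ and $\mcl^{\theta,(n)}_\om:=\mcl^\theta_{\sig^{n-1}\om}\cdots\mcl^\theta_\om$. By (H2), (H3) and induction, $\mcl^{\theta,(n)}_\om\mu_\om$ is the push-forward of $e^{\theta S_ng(\om,\cdot)}\mu_\om$ by $T^{(n)}_\om$. Therefore
\begin{equation}\label{coding}
Z^\om_n(\theta):=\int e^{\theta S_ng(\om,\cdot)}\,d\mu_\om=\big(\mcl^{\theta,(n)}_\om\mu_\om\big)(1).
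\end{equation}
The integral shows that $Z_n^\om(\theta)$ is entire in $\theta$, measurable in $\om$, and positive for real $\theta$.

Set $R:=4K+2D$ and
\[
\cone:=\{h\in\mcb:\ \|h\|<R\,|h(1)|\}.
\]
If $\|u\|\le\frac12$, then $\|\mu_\om+u\|\le D+\frac12<\frac R2$ and $|(\mu_\om+u)(1)|\ge\frac12$. Hence
\begin{equation}\label{ball}
\text{$\cone$ contains the ball of radius $\tfrac12$ about each $\mu_\om$.}
\end{equation}
By (H2), (H4) and \eqref{obs}, we have $\|\mcl^\theta_\om-\mcl_\om\|\le C|e^{\theta g_\om}-1|_{C^r}\le C|\theta|$ for $|\theta|\le1$. We can therefore fix $\rho\in(0,1)$ such that, on the disc $\mathbb D:=\{\theta\in\C:|\theta|<\rho\}$,
\begin{equation}\label{close}
\|\mcl^{\theta,(j)}_\om-\mcl^{(j)}_\om\|\le\frac1{4R}\qquad\text{for all $\om$ and }1\le j\le N .
\end{equation}

\begin{lemma}\label{lem:cone}
For $\om\in\Om$, $\theta\in\mathbb D$ and $h\in\cone$,
\[
\bigg|\frac{(\mcl^{\theta,(j)}_\om h)(1)}{h(1)}-1\bigg|\le\frac14\quad\text{for }1\le j\le N,\qquad\text{and}\qquad\mcl^{\theta,(N)}_\om h\in\cone .
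\]
In particular, $(\mcl^{\theta,(n)}_\om h)(1)\ne0$ for every $n$.
\end{lemma}

\begin{proof}
By \eqref{close}, $\|\mcl^{\theta,(j)}_\om h-\mcl^{(j)}_\om h\|\le\frac14|h(1)|$. Since $\mcl^{(j)}_\om$ preserves mass, the first claim follows. Using \eqref{block} and $R>4K+1$,
\[
\|\mcl^{\theta,(N)}_\om h\|\le\Big(\frac R2+K+\frac14\Big)|h(1)|<\frac{3R}4|h(1)|\le R\,\big|(\mcl^{\theta,(N)}_\om h)(1)\big| .
\]
The last claim follows by cutting $n$ into blocks of length $N$ and a remainder.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}\label{prop:main}
For all $\om\in\Om$ and $n,l\ge1$:
\begin{enumerate}[(1)]
\item $Z_n^\om=e^{n\Lam_n^\om}$ on $\mathbb D$, where $\Lam^\om_n$ is holomorphic, real on the real axis, $\Lam_n^\om(0)=0$ and $|\Lam_n^\om|\le1$;
\item $|Z^\om_{n+l}(\theta)|\le C\,|Z^\om_n(\theta)|\,|Z_l^{\sig^n\om}(\theta)|$ for $\theta\in\mathbb D$.
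\end{enumerate}
\end{proposition}

\begin{proof}
Write $n=kN+j$ with $1\le j\le N$. By \eqref{ball} and Lemma~\ref{lem:cone}, $\mcl^{\theta,(iN)}_\om\mu_\om\in\cone$ for all $i\ge0$. So each of the $k+1\le n$ factors in
\[
Z^\om_n=\frac{Z^\om_N}{Z^\om_0}\cdot\frac{Z^\om_{2N}}{Z^\om_N}\cdots\frac{Z^\om_{n}}{Z^\om_{kN}}
\]
is holomorphic on $\mathbb D$ and stays within $\frac14$ of $1$. Define $n\Lam_n^\om$ as the sum of their principal logarithms, each of which has modulus less than $1$. This proves (1). The same facts give
\begin{equation}\label{normmass}
\|\mcl^{\theta,(n)}_\om\mu_\om\|\le C\|\mcl^{\theta,(kN)}_\om\mu_\om\|\le CR\,|Z^\om_{kN}(\theta)|\le\tfrac43CR\,|Z_n^\om(\theta)| .
\end{equation}

For (2), consider the linear functional $\ell(h):=(\mcl^{\theta,(l)}_{\sig^n\om}h)(1)$. It has no zero on $\cone$, by Lemma~\ref{lem:cone}. If $\ell(h)\neq0$, then $\ell$ vanishes at $\mu_{\sig^n\om}-\frac{\ell(\mu_{\sig^n\om})}{\ell(h)}h$, so by \eqref{ball} this point is at distance at least $\frac12$ from $\mu_{\sig^n\om}$. In other words,
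\[
|\ell(h)|\le2\|h\|\,|\ell(\mu_{\sig^n\om})|=2\|h\|\,|Z_l^{\sig^n\om}(\theta)|\qquad\text{for all }h\in\mcb .
\]
Take $h=\mcl^{\theta,(n)}_\om\mu_\om$, for which $\ell(h)=Z^\om_{n+l}(\theta)$, and apply \eqref{normmass}.
\end{proof}

\section{Properties of $\Lam(\theta)$}
\label{sec:Lambda}

We use two classical theorems. By Kingman's theorem \cite{Kingman}, if integrable functions satisfy $F_{n+l}\le F_n+F_l\circ\sig^n$, then $F_n/n$ converges almost everywhere to a constant. By Vitali's theorem \cite[\S5.21]{Titchmarsh}, a uniformly bounded sequence of holomorphic functions on $\mathbb D$ that converges on a set with an accumulation point in $\mathbb D$ converges locally uniformly, and so do its derivatives.

\begin{proposition}\label{prop:Lambda}
There are a holomorphic function $\Lam$ on $\mathbb D$ and a set $\Om_0$ of full measure such that $\Lam_n^\om\to\Lam$ locally uniformly for every $\om\in\Om_0$. Moreover, $\Lam(0)=\Lam'(0)=0$ and $\Lam''(0)=\Sig^2$.
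\end{proposition}

\begin{proof}
For real $\theta\in\mathbb D$, Proposition~\ref{prop:main} shows that the bounded functions $F_n(\om)=n\Lam_n^\om(\theta)+\log C$ are subadditive. So, for $\om$ in a set $\Om_0$ of full measure, $\Lam^\om_n(\theta)$ converges at every rational $\theta\in\mathbb D$ to a limit independent of $\om$. Vitali's theorem gives locally uniform convergence on $\mathbb D$. The limit is determined by its values at the rationals, so it does not depend on $\om$.

Since $S_ng(\om,\cdot)$ has mean zero with respect to $\mu_\om$,
\[
(\Lam_n^\om)'(0)=0,\qquad(\Lam_n^\om)''(0)=\frac1n\int S_ng(\om,\cdot)^2\,d\mu_\om=:v_n(\om).
\]
Thus $\Lam'(0)=0$ and $v_n\to\Lam''(0)$ on $\Om_0$. Cauchy's estimate gives $v_n\le2\rho^{-2}$. By bounded convergence and \eqref{second}, $\Lam''(0)=\lim\int v_n\,d\bbp=\Sig^2$.
\end{proof}

Cauchy's estimates also bound the $k$-th Taylor coefficient of $\Lam_n^\om$ by $\rho^{-k}$. Therefore
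\begin{equation}\label{taylor}
\big|\Lam_n^\om(\theta)-\tfrac12v_n(\om)\theta^2\big|\le2\rho^{-3}|\theta|^3\qquad\text{for }|\theta|\le\rho/2 ,
\end{equation}
where $v_n(\om)\to\Sig^2$ for $\om\in\Om_0$.

\section{Large deviation principle and central limit theorem}
\label{sec:ldp}

In this section we fix $\om\in\Om_0$, and write $S_n$, $Z_n$, $\Lam_n$ for $S_ng(\om,\cdot)$, $Z_n^\om$, $\Lam_n^\om$.

\subsection{Large deviation principle}

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
Since $\Lam'(0)=0$ and $\Lam''(0)>0$, the restriction of $\Lam'$ to a real neighbourhood of $0$ has a smooth increasing inverse $\ep\mapsto\theta_\ep$, defined on some interval $(-\ep_0,\ep_0)$. Put $c(\ep):=\ep\theta_\ep-\Lam(\theta_\ep)$. Then $c(0)=0$, and $c'(\ep)=\theta_\ep$ is strictly increasing and vanishes at $0$. So $c$ has the stated properties.

Let $0<\ep<\ep_0$. Markov's inequality gives $\mu_\om(S_n>n\ep)\le e^{n(\Lam_n(\theta_\ep)-\ep\theta_\ep)}$, which is the upper bound.

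For the lower bound, take $\ep'\in(\ep,\ep_0)$ and $\theta=\theta_{\ep'}$, and let $\nu_n:=e^{\theta S_n}\mu_\om/Z_n(\theta)$. Under the probability $\nu_n$, the variable $S_n/n$ has mean $\Lam_n'(\theta)\to\ep'$ and variance $\Lam_n''(\theta)/n\to0$. So $E_n:=\{\ep<S_n/n<2\ep'-\ep\}$ satisfies $\nu_n(E_n)\to1$, by Chebyshev's inequality. Since
\[
\mu_\om(S_n>n\ep)\ge\mu_\om(E_n)\ge e^{n(\Lam_n(\theta)-\theta(2\ep'-\ep))}\nu_n(E_n),
\]
we get $\liminf\frac1n\log\mu_\om(S_n>n\ep)\ge-c(\ep')-\theta_{\ep'}(\ep'-\ep)$. Now let $\ep'\downarrow\ep$.
\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{taylor}, for every $t\in\R$,
\begin{equation}\label{char}
Z_n(it/\sqrt n)=\exp\big(-\tfrac12v_n(\om)t^2+O(|t|^3/\sqrt n)\big)\longrightarrow e^{-\Sig^2t^2/2}.
\end{equation}
L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Local central limit theorem}
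\label{sec:lclt}

The hypothesis of Theorem~\ref{thm:lclt} is the following.
\begin{itemize}
\item[(L)] For $\bbp$-a.e.\ $\om$ and each compact interval $I\subset\R\setminus\{0\}$, there are $C_{\om,I}>0$ and $\kappa\in(0,1)$ with $\|\mcl^{it,(n)}_\om\|\le C_{\om,I}\,\kappa^n$ for all $t\in I$ and $n\ge0$.
\end{itemize}
By \eqref{coding}, it implies that for $\bbp$-a.e.\ $\om$,
\begin{equation}\label{aper}
\sqrt n\sup_{t_0\le|t|\le A}|Z_n^\om(it)|\longrightarrow0\qquad\text{whenever }0<t_0<A .
\end{equation}
This is all that we use of (L).

\begin{proof}[Proof of Theorem~\ref{thm:lclt}]
Suppose that $\Sig^2=0$. Then $\cos x\ge1-x^2/2$ and \eqref{second} give $\operatorname{Re}\int Z_n^\om(it)\,d\bbp\ge1-Ct^2$ for all $n$. For small $t\neq0$ this contradicts \eqref{aper}, by bounded convergence. So $\Sig^2>0$.

Fix $\om\in\Om_0$ satisfying \eqref{aper}, and abbreviate as in Section~\ref{sec:ldp}. By \eqref{taylor} there is $t_0>0$ such that, for all large $n$,
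\begin{equation}\label{gauss}
|Z_n(it)|\le e^{-n\Sig^2t^2/4}\qquad\text{for }|t|\le t_0 .
\end{equation}
Let $f$ be continuous and integrable, and suppose that $\hat f(t)=\int f(x)e^{-itx}dx$ has compact support. By Fourier inversion, for every $s\in\R$,
\begin{multline}\label{fourier}
\bigg|\Sig\sqrt n\int f(s+S_n)\,d\mu_\om-\frac{e^{-s^2/(2n\Sig^2)}}{\sqrt{2\pi}}\int f\bigg|\\
\le\frac{\Sig}{2\pi}\int_\R\Big|\hat f\Big(\frac t{\sqrt n}\Big)Z_n\Big(\frac{it}{\sqrt n}\Big)-\hat f(0)e^{-\Sig^2t^2/2}\Big|\,dt .
\end{multline}
The right-hand side does not depend on $s$, and it tends to $0$. Indeed, on $|t|\le t_0\sqrt n$ we use \eqref{char}, \eqref{gauss} and dominated convergence. On $|t|>t_0\sqrt n$ we use \eqref{aper}, the compact support of $\hat f$, and the Gaussian tail.

It remains to find such functions with $f_-\le1_J\le f_+$ and $\int(f_+-f_-)$ arbitrarily small. Given $\delta>0$, take continuous, compactly supported $u_-\le1_J\le u_+$ with $\int(u_+-u_-)<\delta$. The Fej\'er kernel $\Phi_A(x)=(1-\cos Ax)/(\pi Ax^2)$ has integral $1$, and its Fourier transform is supported in $[-A,A]$. As $A\to\infty$, we have $u_\pm*\Phi_A\to u_\pm$ uniformly, and $|u_\pm*\Phi_A(x)|=O(A^{-1}x^{-2})$ outside a fixed interval. On the other hand,
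\[
w(x):=\Phi_1(x)+\Phi_1(x+\pi)\ge\frac{2}{\pi(|x|+\pi)^2}.
\]
So $|u_\pm*\Phi_A-u_\pm|\le\delta w$ for large $A$, and the functions $f_\pm:=u_\pm*\Phi_A\pm\delta w$ satisfy $f_-\le1_J\le f_+$ and $\int(f_+-f_-)<5\delta$. Apply \eqref{fourier} to $f_\pm$, and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Piecewise hyperbolic dynamics}
\label{sec:pwh}

Sections~\ref{sec:cocycle}--\ref{sec:lclt} use nothing about the maps beyond (H1)--(H6). We now check these properties, with $r=1$, in the setting of \cite[Section 9]{DFGTV2}.

\subsection{Preliminaries}

Let $T$ be a piecewise hyperbolic map of a compact surface $X$, possibly with boundary, in the sense of Demers and Liverani \cite{DL}. We use the class of perturbations and the distance between maps of \cite[\S2.4]{DL}. Each map $T'$ in this class is $C^2$, with bounded derivative, on finitely many open domains. The complement of these domains, together with $\partial X$, is a finite union of $C^1$ arcs. On these arcs we define $T'$ in any measurable way.

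The space $\mcb$ is the completion of $C^1(X,\C)$ in the norm $\|h\|_s+b\|h\|_u$, where $b>0$ is a constant. For exponents $0<\beta\le\alpha\le1-q<1$,
\begin{gather*}
|h|_w=\sup_{W,\ |\varphi|_{C^1}\le1}\Big|\int_Wh\varphi\Big|,\qquad
\|h\|_s=\sup_{W,\ |W|^\alpha|\varphi|_{C^q}\le1}\Big|\int_Wh\varphi\Big|,\\
\|h\|_u=\sup\ \ep^{-\beta}\Big|\int_{W_1}h\varphi_1-\int_{W_2}h\varphi_2\Big| .
\end{gather*}
Here $W,W_1,W_2$ are admissible leaves. The last supremum is over small $\ep$, leaves at distance at most $\ep$, and test functions with $|\varphi_i|_{C^1}\le1$ and $d_q(\varphi_1,\varphi_2)\le\ep$.

We need the following features of the definitions in \cite[\S3.1]{DL}. Admissible leaves are graphs in finitely many $C^2$ charts, and every point has a chart in which the short segments of small slope near that point are admissible. Each leaf has a parametrisation $G\colon I\to W$, with uniform $C^1$ bounds on $G$ and $G^{-1}$. For two leaves at distance at most $\ep$, labelled so that $I_1\subset I_2$, we have $|I_2\setminus I_1|\le C\ep$ and $|G_1-G_2|\le C\ep$ on $I_1$. Finally, $d_q(\varphi_1,\varphi_2)=|\varphi_1\circ G_1-\varphi_2\circ G_2|_{C^q(I_1)}$.

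\subsection{Building the cocycle}

We take from \cite{DL} the same inputs as \cite{DFGTV2} does. Property (H1) is Remark~3.4 there. Property (H4) is given by Lemma~3.5 and the estimates for compositions in the proof of Lemma~6.3, and (H5) is Lemma~6.1. The operator $\mcl_T$ is quasi-compact by Theorem~2.8. As in \cite[\S9.2]{DFGTV2}, its only eigenvalue of modulus one is taken to be the simple eigenvalue $1$. This mixing property of $T$ is part of the setting, and it gives (H6).

It remains to prove (H3) and (H2). The first says that measures in $\mcb$ do not see the discontinuities.

\begin{lemma}
Property (H3) holds.
\end{lemma}

\begin{proof}
For $h\in C^1$ we have $(\mcl_{T'}h)(\varphi)=\int h\cdot\varphi\circ T'\,dm$, so mass is preserved on $\mcb$ by density. Now let $h\in\mcb$ be a complex measure, and let $h_j\in C^1$ converge to $h$ in $\mcb$. It suffices to show that
\begin{equation}\label{limit}
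\int h_j\psi\,dm\longrightarrow\int\psi\,dh
\end{equation}
for every bounded measurable $\psi$ that is $C^1$, with bounded derivative, on each domain of $T'$.

By a partition of unity, we may assume that $\psi$ is supported in a small neighbourhood $V$ of a point. Choose a small slope transverse to the finitely many singularity and boundary arcs through that point. After a shear and a shrinking of $V$, we have coordinates $(u,v)$ in which horizontal segments are admissible and these arcs lie in a finite union $\Gamma$ of $C^1$ graphs $u=\xi_i(v)$. Fix a smooth $\eta\colon\R\to[0,1]$ that vanishes near $0$ and equals $1$ outside $[-1,1]$, and set
\[
\chi_\ep(u,v):=\prod_i\eta\big((u-\xi_i(v))/\ep\big).
\]
Then $\chi_\ep\psi\in C^1(X)$. On each horizontal line, $(1-\chi_\ep)\psi$ is supported in boundedly many segments of length at most $\ep$, and on these its supremum and variation are uniformly bounded. On every subsegment $I$ of one of them, $|\int_Ih_j\,du|\le C\ep^\alpha\|h_j\|_s$ by the definition of the norm. Integrating by parts in $u$, and then integrating in $v$, we obtain
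\[
\Big|\int h_j\psi\,dm-h_j(\chi_\ep\psi)\Big|\le C_\psi\,\ep^\alpha\|h_j\|_s .
\]
Let $j\to\infty$ and then $\ep\to0$. This gives $\int h_j\psi\,dm\to\int_{V\setminus\Gamma}\psi\,dh$. When $\psi\in C^1(X)$ is supported in $V$, the limit also equals $\int\psi\,dh$. Hence the restriction of $h$ to $V\cap\Gamma$ is zero, and \eqref{limit} follows.
\end{proof}

\subsection{The twisted cocycle}

The multiplier bound is \cite[Lemma 9.2]{DFGTV2}. We include a condensed proof, based on the same splitting.

\begin{lemma}
Property (H2) holds with $r=1$.
\end{lemma}

\begin{proof}
By density and homogeneity, we may take $h\in C^1$ and $|f|_{C^1}\le1$. Since $|f\varphi|_{C^q}\le C|\varphi|_{C^q}$, we have $\|fh\|_s\le C\|h\|_s$.

Let $\ep$, $W_i$, $\varphi_i$ be as in the definition of $\|\cdot\|_u$, and put $u_i:=(f\varphi_i)\circ G_i$. Extend $u_1$ from $I_1$ to $I_2$ with bounded $C^1$ norm. On $I_2$ we have $|u_1-u_2|_{C^0}\le C\ep$ and $|u_1-u_2|_{C^1}\le C$, so by interpolation $|u_1-u_2|_{C^q}\le C\ep^{1-q}\le C\ep^\beta$. The function $\psi:=u_1\circ G_2^{-1}$ on $W_2$ is bounded in $C^1$ and satisfies $d_q(f\varphi_1,\psi)=0$. Hence
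\begin{align*}
\Big|\int_{W_1}hf\varphi_1-\int_{W_2}hf\varphi_2\Big|
&\le\Big|\int_{W_1}hf\varphi_1-\int_{W_2}h\psi\Big|+\Big|\int_{W_2}h(\psi-f\varphi_2)\Big|\\
&\le C\ep^\beta\big(\|h\|_u+\|h\|_s\big).\qedhere
\end{align*}
\end{proof}

\subsection{Limit theorems}

All of (H1)--(H6) now hold, so Sections~\ref{sec:cocycle}--\ref{sec:lclt} prove the following. It contains Theorems D, E and F of \cite{DFGTV2}.

\begin{mainthm}[Quenched limit theorems for piecewise hyperbolic maps]
Let $T$ be as in this section. There is $\Delta>0$ such that Theorems~\ref{thm:ldt}, \ref{thm:clt} and \ref{thm:lclt} hold for every invertible ergodic driving, every jointly measurable family $(T_\om)$ of perturbations within distance $\Delta$ of $T$, and every measurable observable satisfying \eqref{obs} with $r=1$. Condition (L) here refers to the Demers--Liverani norm.
\end{mainthm}

\subsection{Billiards}

The paper \cite{DFGTV2} ends by indicating, without a separate theorem, how its method extends to perturbations of the periodic Lorentz gas on the spaces of Demers and Zhang \cite{DZh}. The present proof applies to any family of billiard maps that satisfies (H1)--(H6). We have not verified these properties for those spaces, and we claim no theorem for billiards.

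\end{document}
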